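\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A non-formal simply connected symplectic $8$-manifold\\ from a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'andez and Mu\~noz that a
simply connected compact symplectic $8$-manifold need not be formal.
The example is a blow-up of $\PP^1\times\PP^1\times\PP^2$ along a copy
of $S^2\times T^2$, and the obstruction is a triple Massey product.
\end{abstract}

\section{Introduction}\label{sec:introduction}

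Formality is automatic for compact K\"ahler manifolds \cite{DGMS}, and
for simply connected compact manifolds up to dimension $6$ \cite{NM}.
Lupton and Oprea \cite{LO} expected it to hold for all simply connected
compact symplectic manifolds as well. Babenko and Taimanov \cite{BT}
found counterexamples in every even dimension from $10$ on, by blowing
up a projective space along a non-formal submanifold. The remaining
dimension was settled by Fern\'andez and Mu\~noz \cite{FM}. They divide
a nilmanifold by a group of order $3$, show that the quotient is simply
connected, resolve its $81$ singular points symplectically, and detect
non-formality with a new product of Massey type. The later proofs of
Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM1,CFM2} also resolve such
a quotient, and use either that product or a quadruple Massey product.
More recently, R\'{\i}os Ortiz \cite{RO} has shown that the
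Bogomolov--Guan manifolds are non-formal, again by locating the
obstruction on a finite quotient of a nilmanifold (he also discusses an
earlier argument proposed by Guan). The purpose of this note is to give
a simpler proof of the theorem of \cite{FM}, in the following form.

\begin{theorem}\label{thm:main}
Non-formal simply connected compact symplectic manifolds exist in
dimension $8$. One of them is a symplectic blow-up of
$\PP^1\times\PP^1\times\PP^2$ along a submanifold diffeomorphic to
$S^2\times T^2$.
\end{theorem}

Here $\PP^n$ is the complex projective space. Both the ambient manifold
and the centre of the blow-up are formal, and it is the embedding that
produces the obstruction. We take for the centre the graph of a map
$S^2\times T^2\to\PP^1$ with non-zero Hopf invariant. The graph is
symplectic once the target sphere is given small area, and after blowing
up, the Hopf invariant becomes a triple Massey product. No nilmanifolds,
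orbifolds, resolutions or higher products are needed. We use only
McDuff's construction of the blow-up \cite{McDuff} and textbook
algebraic topology.

Several of the ideas have precedents. Multiplying by the Thom form of
the exceptional divisor, and reading off a Massey product with the
Leray--Hirsch theorem, is the method of \cite{BT} and of Rudyak and
Tralle \cite{RT}. In those papers the Massey product is inherited from
the centre, whose real codimension has to be at least $6$. Lambrechts
and Stanley \cite{LS1,LS2} studied how the rational homotopy type of a
blow-up depends on the embedding. Our starting point was the non-formal
$G_2$-manifold of Mart\'{\i}n-Merch\'an \cite{MM}, where a Massey product
arises from the linking of formal submanifolds of a formal orbifold.

\section{A simply connected symplectic blow-up}\label{sec:manifold}

All cohomology has real coefficients. Let $C\subset\PP^2$ be a smooth
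cubic curve, fix a diffeomorphism $C\cong S^1\times S^1$, and put
 $$
 Y=\PP^1\times C\subset \PP^1\times\PP^2, \qquad
 X=\PP^1\times(\PP^1\times\PP^2).
 $$
Let $q\colon S^3\to\PP^1$ be the Hopf map, and let
$\lambda=\sum_{k=1}^2(x_k\,dy_k-y_k\,dx_k)$ be the standard contact form
on $S^3\subset\CC^2$. Scale the Fubini--Study form $\sigma$ of $\PP^1$
so that $q^*\sigma=d\lambda$. Choose a smooth map $S^2\times S^1\to S^3$
of degree one, for instance by collapsing the complement of a ball.
Composing it with the projection that forgets the last circle gives
 $$
 g\colon Y\cong S^2\times S^1\times S^1\longrightarrow S^2\times S^1
 \longrightarrow S^3 .
 $$
Set $f=q\circ g\colon Y\to\PP^1$ and $\beta=g^*\lambda$. Then
 \begin{equation}\label{eqn:hopf}
 f^*\sigma=d\beta, \qquad h:=[\beta\wedge d\beta]\neq 0
 \quad\text{in } H^3(Y).
 \end{equation}
Indeed, $\beta\wedge d\beta$ is the pull-back of the volume form
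$\lambda\wedge d\lambda$ of $S^3$, so its integral over
$S^2\times S^1\times\{\mathrm{pt}\}$ is non-zero. (This is Whitehead's
integral for the Hopf invariant \cite{Wh}.)

Embed $Y$ in $X$ as the graph of $f$, that is, by
 $$
 \iota\colon Y\to X,\qquad \iota(y)=(f(y),y).
 $$
Let $\omega_0$ be a K\"ahler form on $\PP^1\times\PP^2$. As $Y$ is
compact, there is an $\epsilon>0$ such that $\omega_0|_Y+s\,f^*\sigma$
is symplectic for all $0\leq s\leq\epsilon$. Give $X$ the product
K\"ahler form $\omega=\epsilon\,\sigma+\omega_0$. Then
$\iota^*\omega=\omega_0|_Y+\epsilon\,f^*\sigma$, so $\iota(Y)$ is a
symplectic submanifold of real codimension $4$. From now on we identify
it with $Y$. Its symplectic normal bundle $\nu$, with a compatible
complex structure, is a complex vector bundle of rank $2$.

The next statement holds for the blow-up of any compact symplectic
manifold along a compact symplectic submanifold of real codimension at
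least $4$. It is due to McDuff \cite[\S\S2--3]{McDuff}; see also
\cite[\S1]{Cav}.

\begin{proposition}[McDuff]\label{prop:blowup}
There are a compact symplectic manifold $M$ and a smooth map
$\pi\colon M\to X$ with the following properties.
\begin{enumerate}
\item The preimage $E=\pi^{-1}(Y)$ is a submanifold of real codimension
$2$. The map $\pi|_E$ is the projective bundle $p\colon\PP(\nu)\to Y$,
and the normal bundle of $E$ is the tautological line bundle.
\item $\pi$ restricts to a diffeomorphism $M\setminus E\to X\setminus Y$.
\item $\pi$ induces an isomorphism of fundamental groups.
\end{enumerate}
\end{proposition}

In particular, $M$ is a simply connected compact symplectic manifold of
dimension $8$. Let $j\colon E\to M$ be the inclusion, let $e\in H^2(M)$
be the Poincar\'e dual of $E$, and let $t=e|_E$, which is the first Chern
class of the tautological line bundle. By the projective bundle theorem
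\cite[\S20]{BottTu}, $H^*(E)$ is a free $H^*(Y)$-module with basis
$1,t$, and
 \begin{equation}\label{eqn:relation}
 t^2=p^*c_1(\nu)\cup t-p^*c_2(\nu).
 \end{equation}
We need just one fact about the cohomology of $M$.

\begin{lemma}\label{lem:cohomology}
For every $v\in H^3(M)$, the class $v\cup e$ restricts to zero on $E$.
\end{lemma}

\begin{proof}
The long exact sequence of the pair $(X,X\setminus Y)$ and the Thom
isomorphism give an exact sequence
 $$
 0=H^3(X)\longrightarrow H^3(X\setminus Y)\longrightarrow H^0(Y)
 \stackrel{\iota_*}{\longrightarrow} H^4(X).
 $$
The map $\iota_*$ is injective here, because $Y$ is connected and
$\int_Y\omega^2\neq0$. Hence $H^3(M\setminus E)=H^3(X\setminus Y)=0$.
The corresponding sequence for $(M,M\setminus E)$ now shows that
$j_*\colon H^1(E)\to H^3(M)$ is onto. Since $H^1(E)=p^*H^1(Y)$, we have
$v=j_*p^*\gamma$ for some $\gamma\in H^1(Y)$, and so
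$v|_E=p^*\gamma\cup t$. By \eqref{eqn:relation},
 $$
 (v\cup e)|_E=p^*\gamma\cup t^2
 =p^*\big(\gamma\cup c_1(\nu)\big)\cup t-p^*\big(\gamma\cup c_2(\nu)\big).
 $$
The last term is zero because $H^5(Y)=0$.

It remains to see that $\gamma\cup c_1(\nu)=0$. The Chern classes of
$(X,\omega)$ and $(Y,\iota^*\omega)$ are the usual ones, since $\omega$
is K\"ahler and $\iota^*\omega$ is joined to $\omega_0|_Y$ by a path of
symplectic forms. Therefore
 \begin{equation}\label{eqn:c1}
 c_1(\nu)=\iota^*c_1(X)-c_1(Y)
 =f^*c_1(\PP^1)+\big(c_1(\PP^1\times\PP^2)|_Y-c_1(Y)\big).
 \end{equation}
The first summand vanishes, as $f^*\sigma$ is exact. The second is the
first Chern class of the normal bundle of $\PP^1\times C$ in
$\PP^1\times\PP^2$, so it is pulled back from $C$. So is $\gamma$, by the
K\"unneth formula. Their product is then pulled back from $H^3(C)=0$.
\end{proof}

\section{Non-formality of the blow-up}\label{sec:formality}

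A simply connected manifold $N$ is called formal when its de Rham
algebra $(\Omega^*(N),d)$ can be joined to $(H^*(N),0)$ by a chain of
quasi-isomorphisms of commutative differential graded algebras. We shall
use the most basic obstruction to this property, the triple Massey
product, in the following special case.

\begin{lemma}\label{lem:massey}
Let $N$ be a simply connected manifold. Let $\alpha,\tau$ be closed
$2$-forms and $\xi$ a $3$-form on $N$, with $\alpha\wedge\alpha=0$ and
$\alpha\wedge\tau=d\xi$. If $N$ is formal, then
 $$
 [\alpha\wedge\xi]\in[\alpha]\cup H^3(N)+H^3(N)\cup[\tau].
 $$
\end{lemma}

\begin{proof}
Taking $0$ and $\xi$ as primitives of $\alpha\wedge\alpha$ and
$\alpha\wedge\tau$, we see that the Massey product
$\la[\alpha],[\alpha],[\tau]\ra\subset H^5(N)$ is the coset of
$[\alpha\wedge\xi]$ modulo the subspace in the statement. On a formal
manifold, every triple Massey product that is defined contains zero
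\cite{DGMS,TO}.
\end{proof}

The next result completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:nonformal}
The blow-up $M$ is not formal.
\end{theorem}

\begin{proof}
Let $\alpha$ be the pull-back of $\sigma$ under
$\mathrm{pr}_1\circ\pi\colon M\to\PP^1$, where $\mathrm{pr}_1$ is the
projection of $X$ to its first factor. Then $\alpha\wedge\alpha=0$, and
by \eqref{eqn:hopf},
 $$
 \alpha|_E=p^*f^*\sigma=d(p^*\beta).
 $$
Let $U$ be a tubular neighbourhood of $E$, with projection
$r\colon U\to E$. Since $U$ deformation retracts onto $E$, there is a
$1$-form $\eta$ on $U$ with $d\eta=\alpha|_U$. Subtracting from $\eta$
the closed form $r^*(\eta|_E-p^*\beta)$, we arrange that
$\eta|_E=p^*\beta$.

Represent $e$ by a Thom form $\tau$ with compact support in $U$. The form
$\xi=\eta\wedge\tau$ extends by zero to $M$, and $d\xi=\alpha\wedge\tau$.
Moreover,
 $$
 [\alpha\wedge\xi]\big|_E=[p^*(d\beta\wedge\beta)]\cup t=p^*h\cup t .
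 $$
This class is non-zero, because $h\neq0$ and $1,t$ is a basis of $H^*(E)$
over $H^*(Y)$.

On the other hand, every element of $[\alpha]\cup H^3(M)+H^3(M)\cup e$
restricts to zero on $E$. For the first summand this holds because
$\alpha|_E$ is exact, and for the second it is Lemma
\ref{lem:cohomology}. Thus $[\alpha\wedge\xi]$ lies outside that
subspace, and Lemma \ref{lem:massey} shows that $M$ cannot be formal.
\end{proof}

\begin{remark}
The same manifold has the hard Lefschetz property, so it also recovers
the main example theorem of \cite{CFM1}: this property does not force a
simply connected compact symplectic $8$-manifold to be formal. To see
this, recall from \cite[\S1]{Cav} that
 $$
 H^*(M)=\pi^*H^*(X)\oplus j_*p^*H^*(Y),
 $$
with a product determined by the rings $H^*(X)$ and $H^*(Y)$, the map
$\iota^*$, its Poincar\'e dual $\iota_*$, and $c_1(\nu)$. In particular
$b_2(M)=4$, $b_3(M)=2$ and $b_4(M)=6$. By \eqref{eqn:hopf} and
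\eqref{eqn:c1}, none of these data changes when $f$ is replaced by a
constant map. Hence $H^*(M)$ is isomorphic to the cohomology ring of the
projective fourfold $M_0$ obtained by blowing up $X$ along
$\{\mathrm{pt}\}\times\PP^1\times C$. For all small $\delta>0$, McDuff's
construction gives a symplectic form on $M$ in the class
$\pi^*[\omega]-\delta e$, and the corresponding class on $M_0$ is
K\"ahler. The hard Lefschetz theorem for $M_0$ therefore carries over
to $M$.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BT} I.K. Babenko and I.A. Taimanov, On nonformal simply
connected symplectic manifolds, \emph{Siberian Math. J.} \textbf{41}
(2000), 204--217.

\bibitem{BottTu} R. Bott and L.W. Tu, \emph{Differential forms in
algebraic topology}, Graduate Texts in Math. \textbf{82}, Springer, 1982.

\bibitem{Cav} G.R. Cavalcanti, The Lefschetz property, formality and
blowing up in symplectic geometry, \emph{Trans. Amer. Math. Soc.}
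\textbf{359} (2007), 333--348; arXiv:math/0403067.

\bibitem{CFM1} G.R. Cavalcanti, M. Fern\'andez and V. Mu\~noz,
Symplectic resolutions, Lefschetz property and formality,
\emph{Adv. Math.} \textbf{218} (2008), 576--599; arXiv:0710.0731.

\bibitem{CFM2} G.R. Cavalcanti, M. Fern\'andez and V. Mu\~noz, On
non-formality of a simply-connected symplectic $8$-manifold,
\emph{AIP Conf. Proc.} \textbf{1023} (2008); arXiv:0801.4248.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real
homotopy theory of K\"ahler manifolds, \emph{Invent. Math.} \textbf{29}
(1975), 245--274.

\bibitem{FM} M. Fern\'andez and V. Mu\~noz, An $8$-dimensional
nonformal, simply connected, symplectic manifold, \emph{Ann. of Math.
(2)} \textbf{167} (2008), 1045--1054; arXiv:math/0506449.

\bibitem{LS1} P. Lambrechts and D. Stanley, Examples of rational
homotopy types of blow-ups, \emph{Proc. Amer. Math. Soc.} \textbf{133}
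(2005), 3713--3719.

\bibitem{LS2} P. Lambrechts and D. Stanley, The rational homotopy type
of a blow-up in the stable case, \emph{Geom. Topol.} \textbf{12} (2008),
1921--1993.

\bibitem{LO} G. Lupton and J. Oprea, Symplectic manifolds and formality,
\emph{J. Pure Appl. Algebra} \textbf{91} (1994), 193--207.

\bibitem{MM} L. Mart\'{\i}n-Merch\'an, Compact holonomy $G_2$ manifolds
need not be formal, arXiv:2409.04362.

\bibitem{McDuff} D. McDuff, Examples of simply-connected symplectic
non-K\"ahlerian manifolds, \emph{J. Differential Geom.} \textbf{20}
(1984), 267--277.

\bibitem{NM} J. Neisendorfer and T. Miller, Formal and coformal spaces,
\emph{Illinois J. Math.} \textbf{22} (1978), 565--580.

\bibitem{RO} \'A.D. R\'{\i}os Ortiz, Bogomolov--Guan manifolds are not
formal, arXiv:2609.26768.

\bibitem{RT} Y. Rudyak and A. Tralle, On Thom spaces, Massey products,
and nonformal symplectic manifolds, \emph{Internat. Math. Res. Notices}
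(2000), no.~10, 495--513.

\bibitem{TO} A. Tralle and J. Oprea, \emph{Symplectic manifolds with no
K\"ahler structure}, Lecture Notes in Math. \textbf{1661}, Springer,
1997.

\bibitem{Wh} J.H.C. Whitehead, An expression of Hopf's invariant as an
integral, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{33} (1947),
117--123.

\end{thebibliography}
}

\end{document}
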